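# Manifold-valued stochastic heat equations on infinite strings, without integration by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Wu, Zhu and Zhu used a Dirichlet form to construct the stochastic heat equation on $\mathbb R_+$ and on $\mathbb R$ with values in any complete, stochastically complete Riemannian manifold. Their proof rests on a localized version of Driver's integration by parts formula on path space. We prove their theorem without any such formula. Closability follows from an interpolation inequality, obtained by applying Itô's formula to three scalar functions and using Bochner's identity on the manifold. One argument covers the half line, the whole line and infinite reference measures.

## 1. The theorem

### 1.1 Setting

Let $M$ be a connected, complete and stochastically complete Riemannian manifold with distance $\rho$. Fix $o\in M$, and let $B_R$ be the open ball of radius $R$ about $o$. Write $P_t=e^{t\Delta/2}$, and let $\mathbb P_x$ be the law of Brownian motion started at $x$.

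Let $I$ be $[0,\infty)$ or $\mathbb R$. In the first case put $\mu^x=\mathbb P_x$. In the second, let $\mu^x$ be the law under which $(\gamma_t)_{t\ge0}$ and $(\gamma_{-t})_{t\ge0}$ are independent with law $\mathbb P_x$. For a Radon measure $\nu$ on $M$, put
$$\mu=\int_M\mu^x\,\nu(dx).$$

The state space $E$ is the completion of $C(I;M)$ for the metric
$$d(\gamma,\xi)=\int_I2^{-\lceil|t|\rceil}\,\big(\rho(\gamma_t,\xi_t)\wedge1\big)\,dt .$$
It is a Polish space of classes of measurable maps $I\to M$, with the topology of local convergence in measure. We regard $\mu$ as a Borel measure on $E$. Completing only the paths with $\gamma_0=o$ gives the same space, because changing a path on a short time interval costs little.

An *integrand* is a continuous function $g$ on $J\times M$, where $J\subset I$ is a compact interval, such that $g(t,\cdot)$ is Lipschitz uniformly in $t$. We extend it by zero for $t\notin J$ and put $\ell_g(\gamma)=\int_Ig(t,\gamma_t)\,dt$. Let $\mathcal C$ be the algebra of cylinder functions $F$, with gradients $DF$, given on continuous paths by
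$$F=f(\ell_{g_1},\dots,\ell_{g_m}),\qquad DF(t)=\sum_j\partial_jf(\ell_{g_1},\dots,\ell_{g_m})\,\nabla g_j(t,\gamma_t)\in T_{\gamma_t}M. \tag{1}$$
Here $f$ and $\nabla f$ are bounded and continuous. The gradient is defined $\mu\otimes dt$-a.e. by Rademacher's theorem, since $\gamma_t$ has a density under $\mu^x$ for $t\neq0$.

For vector fields along a path, write $\langle\Phi,\Psi\rangle_H=\int_I\langle\Phi(t),\Psi(t)\rangle\,dt$. The symbol $\|\cdot\|$ denotes the $L^2(\mu)$ norm, with $\|\Phi\|^2=\int|\Phi|_H^2\,d\mu$. The form is
$$\mathcal E(F,G)=\tfrac12\int\langle DF,DG\rangle_H\,d\mu .$$
In [4], $DF(t)$ is written in a moving orthonormal frame, which does not change $\mathcal E$.

We use four subclasses of $\mathcal C$:

- $\mathcal C_2$ consists of those $F$ with $\|F\|+\|DF\|<\infty$.
- $\mathcal C_b$ consists of those with bounded integrands. They are defined and continuous on all of $E$.
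- $\mathcal FC_b^1$ consists of those whose integrands are bounded and $C^1$ in space.
- $\mathcal FC_c$ consists of those that vanish on $\{r>R\}$ for some $R$, where $r(\gamma)=\int_0^1\rho(o,\gamma_t)\,dt$.

### 1.2 Known results

Röckner, Wu, Zhu and Zhu [11] proved that $\mathcal E$ is closable, with quasi-regular closure, for finite strings in a compact manifold. They interpret the associated diffusion as a martingale solution of the manifold-valued stochastic heat equation studied by Funaki and Hairer. The main result of Chen, Wu, Zhu and Zhu [4] is the following extension. We use the numbering of the arXiv version.

**Pinned strings** (Theorems 2.2–2.4 and 3.3). Let $\nu=\delta_o$, with either choice of $I$. Then $(\mathcal E,\mathcal FC_b^1)$ is closable and its closure is a quasi-regular Dirichlet form. It has an associated conservative diffusion, with the Fukushima decomposition described in (c) below.

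**Free strings** (Theorems 3.12 and 3.13). Let $I=\mathbb R$, and suppose that
$$\int_M\mathbb P_x\Big(\sup_{t\le1}\rho(x,\gamma_t)>\rho(o,x)-R\Big)\,\nu(dx)<\infty\quad\text{for all }R>0. \tag{2}$$
Then the same conclusions, apart from conservativeness, hold for $(\mathcal E,\mathcal FC_c)$. The diffusion is conservative if, for some $\alpha,\beta\in(0,2)$,
$$\mathrm{Ric}\ge-C\big(1+\rho(o,\cdot)^\alpha\big),\qquad \nu=w\cdot\mathrm{vol},\qquad w\le Ce^{C\rho(o,\cdot)^\beta}. \tag{3}$$
It is recurrent if $M=\mathbb R$ and $\nu$ is Lebesgue measure.

The central difficulty is closability, and the earlier proofs known to me all derive it from integration by parts on path space.

- The proof in [11] uses Driver's formula [6].
- The proof in [4] uses a localized version due to Chen, Li and Wu. This needs adapted cut-off processes with moment bounds on their derivatives; see also [2].
- For the related Ornstein–Uhlenbeck form on a finite interval, Chen and Wu [3] localize instead by conformal changes of the metric. They then use the formula on manifolds of bounded Ricci curvature.

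The recent work of Wu and Wen [13] on Gaussian path spaces also proceeds by integration by parts.

### 1.3 Statement and what is new

Let $A_R$ be the set of paths that spend at least half of the time interval $[0,1]$ in $B_R$, and put $V(R)=\mu(A_R)$.

**Theorem.** Let $I$ be $[0,\infty)$ or $\mathbb R$, and let $\nu$ be a Radon measure.

**(a)** The gradient $DF$ depends only on the $\mu$-class of $F$, and $(\mathcal E,\mathcal C_2)$ is closable.

**(b)** Suppose $V(R)<\infty$ for all $R$. Then the closure $(\mathcal E,\mathcal D)$ is a local quasi-regular Dirichlet form on $L^2(E,\mu)$. The class $\mathcal FC_c$ is a core. If $\nu=\delta_o$, so is $\mathcal FC_b^1$.

**(c)** Under the same hypothesis, a diffusion $X$ on $E$ is properly associated with $(\mathcal E,\mathcal D)$. For quasi-continuous $u\in\mathcal D$ and quasi-every starting point,
$$u(X_t)-u(X_0)=M^u_t+N^u_t,\qquad \langle M^u\rangle_t=\int_0^t|Du|_H^2(X_s)\,ds .$$
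Here $M^u$ is a martingale and $N^u$ has zero energy. If $u$ is in the domain of the generator $\mathcal L$, then $N^u_t=\int_0^t\mathcal Lu(X_s)\,ds$.

**(d)** If $V(R)\le e^{CR^2}$ for large $R$, then $X$ is conservative and $\mu$ is invariant. If $V(R)=O(R^2)$, then $X$ is recurrent.

**(e)** If $\nu$ is finite, then $V$ is bounded. Condition (2) implies $V(R)<\infty$ for all $R$. Condition (3) implies $V(R)\le e^{CR^\kappa}$ for $R\ge1$, with some $\kappa<2$. If $\nu=\mathrm{vol}$, then $V(R)\le2\,\mathrm{vol}(B_R)$.

By (e) and the statement about cores, this contains all the results of [4] listed above, for the same closed forms. The functional inequalities and ergodicity results in Section 4 of [4] are a separate subject and are not treated here.

The main novelty is the proof of (a). Integration by parts bounds the mean of a directional derivative of $F$ by $C\|F\|$. Closability needs much less: a bound by $C\|F\|^{1/2}(\|F\|+\|DF\|)^{1/2}$ is enough. We prove this weaker bound for the elementary directions $t\mapsto\nabla\phi(t,\gamma_t)$, where $\phi$ has compact support. Curvature then enters only on a compact set, so noncompactness costs nothing. The proof uses no stochastic parallel transport, stochastic flows, Girsanov transformation, Malliavin calculus or cut-off processes.

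Two further simplifications follow. The whole line and general $\nu$ reduce to the pinned half line by Fubini's theorem. The compact nest is built directly, without capacities or the Banach–Saks theorem.

As a by-product, (b) and (c) hold for $\nu=\mathrm{vol}$ with no curvature assumption. In that case $\mathrm{vol}(B_R)\le e^{CR^2}$ suffices for conservativeness.

Throughout, $\theta:\mathbb R\to[0,1]$ is a fixed smooth function with $\theta=1$ on $(-\infty,1]$, $\theta=0$ on $[2,\infty)$, and $|\theta'|\le2$.

## 2. Closability

Until (a) is proved, a cylinder function is understood to come with a representation (1). Sums and products have the obvious representations. Put
$$\mathcal T=C_c^\infty\big((I\setminus\{0\})\times M\big),\qquad \mathcal A=\operatorname{span}\{e^{\ell_g}:g\in\mathcal T\}.$$
Then $\mathcal A$ is an algebra. It is contained in $\mathcal FC_b^1$, because $\ell_g$ is bounded for $g\in\mathcal T$.

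**Lemma 1.** *Let $\mu=\mu^x$. For each $F\in\mathcal C$ there are $F_n\in\mathcal A$ with $\|F_n-F\|+\|DF_n-DF\|\to0$.*

*Proof.* Say that $g^n\to g$ if $\ell_{g^n}\to\ell_g$ in probability and $\|D\ell_{g^n}-D\ell_g\|\to0$. This is convergence in a pseudometric. In (1), both $F$ and $DF$ depend continuously in $L^2$ on the integrands.

We claim that every integrand $g$ is a limit of elements of $\mathcal T$. By dominated convergence, $g$ is the limit of its truncations $(-n)\vee g\wedge n$. Likewise, a bounded $g$ is the limit of
$$\big(1-\theta(n|t|)\big)\,\theta\big(\rho(o,y)/n\big)\,g(t,y).$$
So we may assume that $g$ has compact support in $(I\setminus\{0\})\times M$. A partition of unity and mollification give $g^n\in\mathcal T$, supported in a fixed compact subset, with $g^n\to g$ and $\nabla g^n\to\nabla g$ in $L^2(dt\,dy)$. The density $p_{|t|}(x,y)$ of $\gamma_t$ is bounded on that subset, which proves the claim.

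We may therefore assume that all $g_j\in\mathcal T$. Then $(e^{\ell_{g_1}},\dots,e^{\ell_{g_m}})$ takes values in a compact box in $(0,\infty)^m$. Approximate $f(\log z_1,\dots,\log z_m)$ by polynomials in the $C^1$ norm on this box. ∎

The next lemma is the key estimate.

**Lemma 2.** *Let $I=[0,\infty)$, $\mu=\mathbb P_x$ and $\phi\in\mathcal T$. There is a constant $C_\phi$ such that*
$$\big|\mathbb E\langle DF,D\ell_\phi\rangle_H\big|^2\le C_\phi\,\|F\|\,\big(\|F\|+\|DF\|\big)\qquad\text{for all }F\in\mathcal A .$$

*Proof.* Put $L=\partial_t+\frac12\Delta$. For smooth functions $u,v$ of $(t,y)$, Bochner's identity in polarized form reads
$$L\langle\nabla u,\nabla v\rangle=\langle\nabla Lu,\nabla v\rangle+\langle\nabla u,\nabla Lv\rangle+\langle\nabla^2u,\nabla^2v\rangle+\mathrm{Ric}(\nabla u,\nabla v). \tag{4}$$

For a possibly random function $h(t,y)$, write
$$[\![h]\!]=\mathbb E\int_0^\infty h(t,\gamma_t)\,dt .$$
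Suppose that $h=\sum_ib_i(t)h_i(t,y)$ is a finite sum, where $h_i\in\mathcal T$ and the $b_i$ are adapted $C^1$ processes with $b_i$ and $b_i'$ bounded. By Itô's formula, $h(t,\gamma_t)-\int_0^tLh(s,\gamma_s)\,ds$ is a bounded local martingale. Since $h$ vanishes at $t=0$ and for large $t$,
$$[\![Lh]\!]=0. \tag{5}$$

*Step 1: the martingale of $F$.* Write $F=\sum_jc_je^{\ell_{g_j}}$ with $g_j\in\mathcal T$, and extend each $g_j$ by zero to $t\le0$. Define
$$b_j(t)=c_j\exp\int_0^tg_j(s,\gamma_s)\,ds,\qquad v_j(t,y)=\mathbb E_y\exp\int_0^\infty g_j(t+s,\gamma_s)\,ds .$$
The Feynman–Kac formula says that $v_j$ is smooth and $Lv_j=-g_jv_j$. Indeed, $v_j$ is bounded, and the Markov property gives
$$v_j(t,\cdot)=1+\int_t^\infty P_{s-t}\big[(g_jv_j)(s,\cdot)\big]\,ds .$$
So $v_j$ is a continuous distributional solution on $\mathbb R\times M$, and it is smooth by interior parabolic regularity.

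Consider the random function
$$u(t,y)=\sum_jb_j(t)\,v_j(t,y).$$
Let $(\mathcal F_t)$ be the natural filtration. By the Markov property,
$$b_j(t)v_j(t,\gamma_t)=\mathbb E\big[c_je^{\ell_{g_j}}\mid\mathcal F_t\big].$$
Hence $u(t,\gamma_t)=\mathbb E[F\mid\mathcal F_t]$. By Itô's formula, this martingale has quadratic variation $\int_0^t|\nabla u|^2(s,\gamma_s)\,ds$. Therefore
$$[\![\,|\nabla u|^2]\!]=\operatorname{Var}F\le\|F\|^2. \tag{6}$$

Next, since $b_j'(t)=g_j(t,\gamma_t)b_j(t)$,
$$Lu(t,y)=\sum_jb_j(t)\,v_j(t,y)\,\big(g_j(t,\gamma_t)-g_j(t,y)\big).$$
The last factor vanishes at $y=\gamma_t$. Taking the gradient in $y$ at that point gives
$$-\nabla Lu\,(t,\gamma_t)=\sum_jb_j(t)\,v_j(t,\gamma_t)\,\nabla g_j(t,\gamma_t)=\mathbb E\big[DF(t)\mid\mathcal F_t\big].$$
The conditional expectation is taken in $T_{\gamma_t}M$, which is fixed once $\mathcal F_t$ is given. Consequently
$$[\![\,|\nabla Lu|^2]\!]\le\|DF\|^2,\qquad \mathbb E\langle DF,D\ell_\phi\rangle_H=-[\![\langle\nabla Lu,\nabla\phi\rangle]\!]. \tag{7}$$

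*Step 2: a local Hessian bound.* Choose $\eta\in\mathcal T$ with $0\le\eta\le1$ and $\eta=1$ on $\operatorname{supp}\phi$. By (4),
$$\begin{aligned}
L\big(\eta^2|\nabla u|^2\big)&=\eta^2\Big(|\nabla^2u|^2+\mathrm{Ric}(\nabla u,\nabla u)+2\langle\nabla Lu,\nabla u\rangle\Big)\\
&\qquad+4\eta\,\nabla^2u(\nabla\eta,\nabla u)+|\nabla u|^2L(\eta^2)\\
&\ge\tfrac12\eta^2|\nabla^2u|^2-C|\nabla u|^2-2|\nabla Lu|\,|\nabla u| .
\end{aligned}$$
We used $4ab\le\frac12a^2+8b^2$. The constant $C$ depends only on $\eta$ and on the Ricci curvature over its compact support. Apply (5) to $h=\eta^2|\nabla u|^2$, and use (6), (7) and the Cauchy–Schwarz inequality. This gives
$$[\![\eta^2|\nabla^2u|^2]\!]\le2C\|F\|^2+4\|F\|\,\|DF\|. \tag{8}$$

*Step 3: conclusion.* Apply (5) to $h=\langle\nabla u,\nabla\phi\rangle$. By (4) and (7),
$$\mathbb E\langle DF,D\ell_\phi\rangle_H=[\![\langle\nabla u,\nabla L\phi\rangle+\mathrm{Ric}(\nabla u,\nabla\phi)+\langle\nabla^2u,\nabla^2\phi\rangle]\!].$$
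The coefficients of $\nabla u$ and $\nabla^2u$ are bounded and vanish outside the compact set $\operatorname{supp}\phi$, on which $\eta=1$. So the square of the right side is at most a constant depending on $\phi$ times $[\![\,|\nabla u|^2+\eta^2|\nabla^2u|^2]\!]$. Now use (6) and (8). ∎

**Proof of (a).** First let $I=[0,\infty)$ and $\mu=\mathbb P_x$. Suppose that $F_n\in\mathcal C$, with $F_n\to0$ and $DF_n\to\Phi$ in $L^2$. We must show that $\Phi=0$. By Lemma 1 we may assume that $F_n\in\mathcal A$.

Let $G=e^{\ell_\phi}$ with $\phi\in\mathcal T$. Then $GF_n\in\mathcal A$, $GF_n\to0$ and $D(GF_n)\to G\Phi$. Lemma 2, applied to $GF_n$, gives
$$0=\mathbb E\langle G\Phi,D\ell_\phi\rangle_H=\mathbb E\langle\Phi,DG\rangle_H .$$
By linearity $\Phi$ is orthogonal to every $DF_n$, so $\Phi=0$. Taking a constant sequence shows that $F=0$ a.s. implies $DF=0$ a.s.

Both conclusions pass to general $\mu$ by Fubini's theorem. Freeze the starting point $x$ and, if $I=\mathbb R$, the negative half of the path. A cylinder function then becomes a cylinder function of the positive half, which has law $\mathbb P_x$. Its gradient is the restriction of $DF$ to $t>0$.

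Suppose that $F_n\to0$ and $DF_n\to\Phi$ in $L^2(\mu)$. Pass to a subsequence with
$$\sum_n\big(\|F_n\|^2+\|DF_n-\Phi\|^2\big)<\infty .$$
For almost every value of the frozen variables, both convergences then hold in $L^2(\mathbb P_x)$. Hence $\Phi=0$ on $t>0$. Exchanging the two halves gives $\Phi=0$ on $t<0$. In the same way, $F=0$ $\mu$-a.e. implies $DF=0$ $\mu$-a.e. for every $F\in\mathcal C$. ∎

## 3. The Dirichlet form and its diffusion

In this section $V(R)<\infty$ for all $R$. We write $D$ also for the closed gradient, and give its domain $\mathcal D$ the graph norm $\|\cdot\|_{\mathcal D}$. The space $\mathcal D$ is separable, because it embeds isometrically in a sum of two separable $L^2$ spaces.

### 3.1 Calculus

Say that $G_n\to G$ *boundedly* if $|G_n-G|+|DG_n-DG|_H$ is uniformly bounded and tends to $0$ a.e. The product and chain rules pass from $\mathcal C_2$ to its closure. Together with dominated convergence, they give the following for $u\in\mathcal D$.

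**(P)** If $G\in\mathcal C$, then $Gu\in\mathcal D$ and $D(Gu)=G\,Du+u\,DG$. If $G_n\to G$ boundedly in $\mathcal C$, then $G_nu\to Gu$ in $\mathcal D$.

**(C)** If $\varphi\in C^1(\mathbb R)$ has bounded derivative and $\varphi(0)=0$, then $\varphi(u)\in\mathcal D$ and $D\varphi(u)=\varphi'(u)\,Du$.

Rule (C) gives $\mathcal E(\varphi(u),\varphi(u))\le\mathcal E(u,u)$ whenever $|\varphi'|\le1$. This is the Markov property of the form.

As $\varepsilon\to0$, the functions $\varepsilon\arctan(u/\varepsilon)$ tend to $0$ in $L^2$, while their gradients tend to $1_{\{u=0\}}Du$. Since $D$ is closed, $Du=0$ a.e. on $\{u=0\}$. So $uv=0$ implies $\mathcal E(u,v)=0$, and the form is local.

### 3.2 Cores and density

Define two cut-off functions:
$$\chi_R=\theta(r/R)\in\mathcal FC_c,\qquad \tilde\chi_R=\theta\Big(\frac1R\int_0^1\big(\rho(o,\gamma_t)\wedge4R\big)\,dt\Big)\in\mathcal C_b .$$
Their gradients have $H$-norm at most $2/R$. Outside $A_{4R}$ the arguments of $\theta$ are at least $2$, so both functions vanish there together with their gradients. Hence both lie in $\mathcal C_2$. Both tend to $1$ boundedly as $R\to\infty$. By dominated convergence, $\tilde\chi_R\to1$ at every point of $E$.

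Each $F\in\mathcal FC_c$ equals $\chi_RF$ for large $R$, so $\mathcal FC_c\subset\mathcal C_2$. For $F\in\mathcal C_2$ we have $\chi_RF\in\mathcal FC_c$, and $\chi_RF\to F$ by (P). Thus $\mathcal FC_c$ is a core. If $\nu=\delta_o$, then $\mathcal FC_b^1\supset\mathcal A$ is a core by Lemma 1.

Let $(\xi_j)$ be a sequence of continuous paths that is dense in $E$. Define $d_k$ like $d$, but integrating only over $I\cap[-k,k]$. Then
$$d_k(\cdot,\xi_j)\in\mathcal C_b,\qquad |Dd_k(\cdot,\xi_j)|_H\le1,\qquad 0\le d-d_k\le2^{1-k}. \tag{9}$$
In particular, the algebra $\mathcal C_b$ generates the Borel $\sigma$-field of $E$.

Suppose $h\in L^2(\mu)$ is orthogonal to $\mathcal D$. Then the finite signed measure $h\tilde\chi_R\,\mu$ annihilates $\mathcal C_b$, so it is zero by the monotone class theorem. Letting $R\to\infty$ gives $h=0$. Thus $\mathcal D$ is dense in $L^2(\mu)$, and $(\mathcal E,\mathcal D)$ is a Dirichlet form.

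### 3.3 Quasi-regularity

By [10, Definition IV.3.1], it suffices to check three conditions.

1. There are compact sets $K_1\subset K_2\subset\cdots$ such that the elements of $\mathcal D$ vanishing a.e. outside some $K_n$ are dense in $\mathcal D$.
2. The continuous elements of $\mathcal D$ are dense in $\mathcal D$.
3. Countably many continuous elements of $\mathcal D$ separate the points of $E$.

*Condition 3.* Take the functions $\tilde\chi_R\,d_k(\cdot,\xi_j)$ with $R,k,j\in\mathbb N$. As $R,k\to\infty$ they converge pointwise to the functions $d(\cdot,\xi_j)$, which separate points.

*Condition 2.* Let $F\in\mathcal C_2$, and obtain $F^{(n)}\in\mathcal C_b$ by truncating its integrands at $\pm n$. Then $F^{(n)}\to F$ boundedly. By (P), the continuous functions $F^{(n)}\tilde\chi_R$ converge in $\mathcal D$ to $F\tilde\chi_R$. These in turn converge to $F$ as $R\to\infty$.

*Condition 1.* Following Röckner and Schmuland [12], we use the distance to a finite part of a dense sequence. We smooth the minimum by putting
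$$w_k=-\frac1k\log\sum_{j\le k}e^{-k\,d_k(\cdot,\xi_j)}\in\mathcal C_b .$$
The gradient of $w_k$ is a convex combination of the gradients in (9), so $|Dw_k|_H\le1$. Also
$$\Big|w_k-\min_{j\le k}d(\cdot,\xi_j)\Big|\le\delta_k:=2^{1-k}+\frac{\log k}{k}.$$
Hence $w_k\to0$ pointwise. For each fixed $n$, it follows that $\theta(nw_k)\to1$ boundedly as $k\to\infty$.

Let $u_0\in\mathcal D$ and $\varepsilon>0$. By (P), we can choose $k_n\ge n$ successively so that
$$u_n:=\theta(nw_{k_n})\,u_{n-1}\quad\text{satisfies}\quad\|u_n-u_{n-1}\|_{\mathcal D}\le2^{-n}\varepsilon .$$
The limit of $(u_n)$ is within $\varepsilon$ of $u_0$. It vanishes a.e. outside the closed set
$$K=\bigcap_n\{w_{k_n}\le2/n\}.$$
For each $n$, the set $K$ is covered by $k_n$ closed balls of radius $2/n+\delta_{k_n}$. So $K$ is totally bounded, hence compact.

Thus the elements vanishing outside a compact set are dense in $\mathcal D$. Choose a countable dense family of them, and let $K_n$ be the union of the compact sets belonging to the first $n$. This proves condition 1 and completes (b). ∎

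### 3.4 The diffusion

As in [4], part (c) now follows from the general theory of Dirichlet forms. We use two standard results.

- A local quasi-regular Dirichlet form is properly associated with a diffusion [10, Theorems IV.3.5 and V.1.11].
- For such a form, each $u\in\mathcal D$ has a Fukushima decomposition $M^u+N^u$, with $N^u_t=\int_0^t\mathcal Lu(X_s)\,ds$ when $u$ is in the domain of $\mathcal L$. The Revuz measure $\mu_{\langle u\rangle}$ of $\langle M^u\rangle$ depends continuously on $u$ in total variation. For bounded quasi-continuous $u,v\in\mathcal D$, it satisfies
$$\int v\,d\mu_{\langle u\rangle}=2\mathcal E(u,uv)-\mathcal E(u^2,v).$$
See [7, §5.2], and [10, Chapter VI] for the transfer to quasi-regular forms.

For $u\in\mathcal C_2$, rule (P) shows that the right side equals $\int v\,|Du|_H^2\,d\mu$. Hence $\mu_{\langle u\rangle}=|Du|_H^2\,\mu$. By continuity this holds for all $u\in\mathcal D$, which is the formula for $\langle M^u\rangle$ in (c). ∎

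## 4. Conservativeness

Let $T_t$ be the semigroup of the form. If $\nu$ is finite, then $1\in\mathcal D$ and $\mathcal E(1,1)=0$, so $T_t1=1$. This already completes the pinned case. For infinite measures we use the weighted energy method of Davies [5], as [4] does.

**Proof of (d).** Suppose that $V(R)\le e^{CR^2}$ for large $R$. Fix $t>0$ and $N\ge1$. Put $F=\chi_N\in\mathcal D\cap L^1(\mu)$ and $u_s=T_sF$. For $R\ge2N$, let
$$\psi=\frac{R^2}{8t}(1-\chi_R),\qquad y(s)=\|e^\psi u_s\|^2,\qquad z(s)=\|e^\psi Du_s\|^2 .$$
Then $|D\psi|_H\le R/(4t)$. Also $\psi=0$ where $F\ne0$, so $y(0)=\|F\|^2$. By (P), for $s>0$,
$$y'=-2\mathcal E(u_s,e^{2\psi}u_s)=-z-2\int e^{2\psi}u_s\langle Du_s,D\psi\rangle_H\,d\mu\le-\frac z2+\frac{R^2}{8t^2}\,y .$$
Multiplying by $e^{-R^2s/(8t^2)}$ and integrating over $[0,t]$ gives
$$\int_0^tz(s)\,ds\le2e^{R^2/(8t)}\|F\|^2 .$$

Where $D\chi_{2R}\ne0$, we have $\gamma\in A_{8R}$ and $\psi=R^2/(8t)$. The Cauchy–Schwarz inequality therefore gives
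$$\begin{aligned}
\Big|\int(F-T_tF)\,\chi_{2R}\,d\mu\Big|^2&=\Big|\int_0^t\mathcal E(u_s,\chi_{2R})\,ds\Big|^2\le\frac t4\,\|e^{-\psi}D\chi_{2R}\|^2\int_0^tz(s)\,ds\\
&\le\frac{t}{2R^2}\,\|F\|^2\,V(8R)\,e^{-R^2/(8t)} .
\end{aligned}$$
If $t\le1/(512C)$, this tends to $0$ as $R\to\infty$. By symmetry of $T_t$, we obtain $\int\chi_N(1-T_t1)\,d\mu=0$ for all $N$. Since $T_t1\le1$, it follows that $T_t1=1$ for these $t$, and then for all $t$ by the semigroup property.

Symmetry now shows that $\mu$ is invariant. As usual, $T_t1=1$ means that the lifetime is a.s. infinite from quasi-every starting point. It is infinite from every starting point once the points of a properly exceptional set are made traps.

For recurrence, it suffices by [7, Theorem 1.6.3] to find $h_k\in\mathcal D$ with $h_k\to1$ a.e. and $\mathcal E(h_k,h_k)\to0$. Suppose that $V(R)=O(R^2)$. Then $\mathcal E(\chi_R,\chi_R)\le2V(4R)/R^2$ is bounded for $R\ge1$. The gradients of the functions $\chi_{2^i}$ are carried by the disjoint sets $\{2^i<r<2^{i+1}\}$. Hence $h_k=\frac1k\sum_{i=1}^k\chi_{2^i}$ tends to $1$ a.e. and has energy $O(1/k)$. ∎

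**Proof of (e).** Clearly $V(R)\le\nu(M)$. A path in $A_R$ that starts at $x$ visits $B_R$ by time $1$, so $\sup_{t\le1}\rho(x,\gamma_t)>\rho(o,x)-R$. Thus $V(R)$ is at most the integral in (2).

If $\nu=w\cdot\mathrm{vol}$, Markov's inequality gives
$$V(R)\le2\int_0^1\!\!\int_Mw\,P_t1_{B_R}\,d\mathrm{vol}\,dt. \tag{10}$$
For $w=1$, the right side equals $2\,\mathrm{vol}(B_R)$.

Finally, assume (3) and put $\kappa=\max(1+\alpha/2,\beta)<2$. We use two classical facts about a complete manifold of dimension $n$.

- *Bishop's inequality.* If $\mathrm{Ric}\ge-(n-1)\lambda^2$ on $B_R$, with $\lambda\ge0$, then $\mathrm{vol}(B_R)\le c_nR^ne^{(n-1)\lambda R}$.
- *The Davies–Gaffney inequality* ([5]; [8, Chapter 12]). If $f_1,f_2\in L^2(M)$ have supports at distance at least $\delta$, then
$$\Big|\int f_1\,P_tf_2\,d\mathrm{vol}\Big|\le e^{-\delta^2/(2t)}\|f_1\|_{L^2(M)}\|f_2\|_{L^2(M)} .$$

By Bishop's inequality and (3), both $\mathrm{vol}(B_R)$ and $\|w1_{B_R}\|_{L^2(M)}$ are at most $e^{C_1R^\kappa}$ for $R\ge1$. Split $M$ into $B_{2R}$ and the annuli $B_{(k+2)R}\setminus B_{(k+1)R}$ for $k\ge1$. The $k$-th annulus lies in $B_{3kR}$, at distance at least $kR$ from $B_R$. Applying the Davies–Gaffney inequality to each piece in (10) gives
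$$V(R)\le2e^{C_1R^\kappa}\Big(e^{C_1(2R)^\kappa}+\sum_{k\ge1}e^{C_1(3kR)^\kappa-(kR)^2/2}\Big).$$
Since $\kappa<2$, the series is bounded uniformly in $R\ge1$. Hence $V(R)\le e^{C_2R^\kappa}$. ∎

## 5. Credit for the methods

Applying Bochner's identity to the martingale $\mathbb E[F\mid\mathcal F_t]$ and keeping the Hessian term is in the spirit of Haslhofer and Naber [9]. Their Hessian estimates use stochastic parallel transport and assume bounded Ricci curvature. Estimate (8) is a local Caccioppoli-type inequality and needs neither. I am not aware of an earlier appearance of Lemma 2 or of its use for closability.

Deducing closability from closability on fibres is a standard device; see for example [1]. The argument for locality in §3.1 is also standard.

## References

1. S. Albeverio and M. Röckner, *Classical Dirichlet forms on topological vector spaces: closability and a Cameron–Martin formula*, J. Funct. Anal. 88 (1990), 395–436.
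2. X. Chen, X.-M. Li and B. Wu, *Logarithmic heat kernel estimates without curvature restrictions*, arXiv:2106.02746.
3. X. Chen and B. Wu, *Functional inequality on path space over a non-compact Riemannian manifold*, J. Funct. Anal. 266 (2014), 6753–6779.
4. X. Chen, B. Wu, R. Zhu and X. Zhu, *Stochastic heat equations for infinite strings with values in a manifold*, Trans. Amer. Math. Soc. 374 (2021), 407–452; arXiv:1812.01942.
5. E. B. Davies, *Heat kernel bounds, conservation of probability and the Feller property*, J. Anal. Math. 58 (1992), 99–119.
6. B. K. Driver, *A Cameron–Martin type quasi-invariance theorem for Brownian motion on a compact Riemannian manifold*, J. Funct. Anal. 110 (1992), 272–376.
7. M. Fukushima, Y. Oshima and M. Takeda, *Dirichlet Forms and Symmetric Markov Processes*, de Gruyter, 1994.
8. A. Grigor'yan, *Heat Kernel and Analysis on Manifolds*, AMS/International Press, 2009.
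9. R. Haslhofer and A. Naber, *Ricci curvature and Bochner formulas for martingales*, arXiv:1608.04371.
10. Z.-M. Ma and M. Röckner, *Introduction to the Theory of (Non-Symmetric) Dirichlet Forms*, Springer, 1992.
11. M. Röckner, B. Wu, R. Zhu and X. Zhu, *Stochastic heat equations with values in a manifold via Dirichlet forms*, SIAM J. Math. Anal. 52 (2020), 2237–2274.
12. M. Röckner and B. Schmuland, *Quasi-regular Dirichlet forms: examples and counterexamples*, Canad. J. Math. 47 (1995), 165–200.
13. B. Wu and Z. Wen, *Remarks on spectral gaps on Gaussian path space*, arXiv:2611.10618.
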